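# The graphs whose edge ideals have a minimal DG algebra resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, over every field, all graphs whose edge ideal has a minimal free resolution that is a multigraded DG algebra. Apart from the triangular prism and one family of extensions of the 5-cycle, the connected ones are built by three elementary operations. As a consequence, every quadratic monomial ideal with a linear resolution has a minimal DG algebra resolution.

## 1. Introduction

Let $G$ be a finite simple graph on $V$, let $S=k[x_v:v\in V]$ for a field $k$, and let $F$ be the minimal free resolution of $S/I(G)$. DG algebras are associative and graded-commutative, and odd elements square to zero. Call $G$ **dg** if $F$ has a DG algebra structure respecting the $\mathbb Z^V$-grading.

This is Katthän's convention [K]. It is also the setting of the pruning theorem of Geller, Martin and Potts-Rubin [GMP], which rests on [K, Theorem 3.6].

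**Previous results.** The path $P_6$ is not dg [A], and neither is the cycle $C_6$ [K]. By [GMP], a tree is dg exactly when its diameter is at most 4, and $C_n$ is dg exactly when $n\le5$. DG algebra structures are known for cointerval graphs [S], for threshold graphs and certain suspensions [GMMP], and for split graphs [BDSW]. Buchanan, Chau and Mermin [BCM] classify the graphs satisfying a Morse-theoretic sufficient condition.

We settle the problem for all graphs. Let $\mathcal C$ be the smallest class of graphs that contains the empty graph and is closed under:

1. disjoint union;
2. adding a vertex whose neighbourhood is a vertex cover of the old graph;
3. adding two nonadjacent vertices whose common neighbourhood is a vertex cover of the old graph.

For $r\ge0$, let $E_r$ be $C_5$ together with $r$ pairwise nonadjacent new vertices, each joined to the same three-element vertex cover of $C_5$. The *prism* is the complement of $C_6$.

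**Theorem.** *Over any field, a graph is dg if and only if each of its connected components belongs to $\mathcal C$, is some $E_r$, or is the prism.*

For example, $K_{2,b}$ with a leaf attached to every vertex is dg, but $K_{3,3}$ with a leaf attached to every vertex is not. The wheel with five spokes is not dg, and neither is the complement of $C_n$ for $n\ge7$.

**Corollary.**

(a) *Being dg is independent of the field and can be decided in polynomial time.*

(b) *If a quadratic monomial ideal $I$ has a linear resolution, then the minimal free resolution of $S/I$ is a DG algebra.*

(c) *If $G$ is chordal, then $F$ has a DG algebra structure, multigraded or not, if and only if $G\in\mathcal C$.*

Part (b) contains the results on cointerval, threshold and split graphs, and (c) contains the classification of trees. For general graphs our nonexistence proofs use the multigrading. We do not decide whether a graph outside the list can carry a non-multigraded product.

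**Conventions.** We write $H$ for the complement of $G$. The words edge, adjacent, component and cover (vertex cover) refer to $G$ unless prefixed by $H$. A component is *nontrivial* if it has an edge. An *antihole* is a vertex set inducing a cycle of length at least 5 in $H$.

## 2. Models

We first set all variables equal to 1, a reformulation of Katthän's squarefree parts [K].

A **model** of $G$ is a finite-dimensional DG $k$-algebra $A$ with a decomposition into graded subspaces $A=\bigoplus_{W\subseteq V}T(W)$ such that:

- **(M1)** each $A(W):=\bigoplus_{U\subseteq W}T(U)$ is a DG subalgebra;
- **(M2)** $A_0=k$, $A(W)=k$ if $W$ contains no edge, and $A_1$ has a basis $e_m\in T(m)$ indexed by the edges, with $\partial e_m=1$;
- **(M3)** $\partial T(W)\subseteq\bigoplus_{U\subsetneq W}T(U)$.

Elements of $T(W)$ have *label* $W$.

**Lemma 2.1.** *$G$ is dg if and only if it has a model.*

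*Proof.* Given the product on $F$, put $A=F/(x_v-1:v\in V)F$. Let $T(W)$ be spanned by the basis elements of squarefree multidegree $W$. This is a model.

Conversely, given $A$, take the DG subalgebra $\bigoplus_\alpha x^\alpha A(\operatorname{supp}\alpha)$ of $S\otimes A$. It is $S$-free on the spaces $x^WT(W)$. If $W$ contains an edge $m$, multiplication by $e_m$ contracts $A(W)$. So this algebra resolves $S/I(G)$, and it is minimal by (M3). ∎

Since $A(W)$ is a model of $G[W]$, being dg passes to induced subgraphs, as in [GMP].

Let $\Lambda(N)$ be the exterior algebra on a set $N$, with $\partial v=1$ for $v\in N$. Write $[X]$ for the product of the elements of $X\subseteq N$ in a fixed order. Let $\operatorname{Aff}(N)$ and $\operatorname{Vec}(N)$ be the sets of degree-one elements with coefficient sum 1 and 0, respectively. Put $B\langle t\rangle=B\otimes\Lambda(t)$.

An element of $A$ *misses* $v$ if it lies in $A(V\setminus v)$. Put $M(W)=\sum_{v\in W}A(V\setminus v)$, so $M(W)\cap T(W)=0$. We often identify an edge $m$ with $e_m$, and use the following facts freely.

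**(F1)** If $\partial p=1$ and $\zeta$ is a cycle, then $\zeta=\partial(p\zeta)$. If $\partial p=\partial q=\partial r=1$, then
$$pqr=0\iff pr=pq+qr\iff(q-p)(r-p)=0.$$

**(F2)** By Hochster's formula, $T(W)_i\cong\widetilde H^{|W|-i-1}(\Delta_W;k)$, where $\Delta_W$ is the clique complex of $H[W]$. For $|W|\ge2$, the algebra $A(W)$ therefore vanishes in degrees $\ge|W|$. Its part of degree $|W|-1$ lies in $T(W)$ and has dimension one less than the number of components of $H[W]$. In particular, the three edges of a triangle or of an induced four-vertex path have product zero.

**(F3)** If $N$ is a set of neighbours of $y$, then $v\mapsto e_{vy}$ defines an embedding $\Lambda(N)\to A$, written $u\mapsto u_y$. Indeed, for $X\neq\emptyset$ the element $[X]_y$ has label $X\cup y$, and its boundary is nonzero by induction.

**(F4)** If $0\ne z\in T(W)$ and the edge $m$ is disjoint from $W$, then $e_mz\notin M(W)$. Indeed, $z=\partial(e_mz)+e_m\partial z$, and $e_m\partial z\in M(W)$.

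**(F5)** $A$ is generated by its edges [K, Proposition 3.4]. Apply the same identity with $m\subseteq W$ and induct on $W$.

**(F6)** For each cover $N$ there is a *comparison map*: a chain map $\phi:A\to\Lambda(N)$ with $\phi(1)=1$ and $\phi(A(W))\subseteq\Lambda(N\cap W)$. It comes from lifting $S/I(G)\to S/(x_v:v\in N)$.

Let $N$ be a set of neighbours of $y$, and let $m$ be an edge not containing $y$. We say that $m$ **projects to** $\pi\in\operatorname{Aff}(m\cap N)$ **at** $(y,N)$ if
$$(e_m-\pi_y)\operatorname{Vec}(N)_y=0.$$
In that case $e_m-\pi_y$ also kills $e_{ay}e_{by}$ for all $a,b\in N$.

**Lemma 2.2.** *Let $m=ac$ with $a\in N$, and assume $c\in N$ if $c$ is adjacent to $y$. If $e_me_{ay}e_{by}\in\Lambda(N)_y$ for all $b\in N\setminus m$, then $m$ projects at $(y,N)$. This condition on $b$ holds whenever $b$ is adjacent to neither $a$ nor $c$.*

*Proof.* The product has label $\{a,b,c,y\}$. If $c\notin N$, it is therefore zero, and $\pi=a$ works.

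If $c\in N$, the product equals $\theta_b\,e_{cy}e_{ay}e_{by}$. Multiplying by $e_{b'y}$ shows that $\theta_b=\theta$ is independent of $b$. Put $\pi=(1-\theta)a+\theta c$. Then $(e_m-\pi_y)e_{ay}e_{by}=0$ for all $b\in N$, the case $b=c$ being a triangle. Apply $\partial$.

For the last assertion, $H[\{a,b,c,y\}]$ is connected if $c\notin N$ and has two components otherwise. Use (F2) and (F3). ∎

## 3. Constructions

Call a model *strong* if every cover admits a multiplicative comparison map. The tensor product of (strong) models is a (strong) model of the disjoint union.

For DG algebras with $B_0=B'_0=k$, let $B\sqcap B'\subseteq B\times B'$ be the following DG subalgebra. In degree 0 it is $k(1,1)$. In degree 1 it consists of the pairs with $\partial b=\partial b'$. In higher degrees it contains all pairs.

Part (a) below is a variant of the mapping cone construction of [GMMP]. What allows iteration is that it preserves strongness.

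**Proposition 3.1.** *Let $G$ arise from $G'$ by adding a vertex $y$ whose neighbourhood $N$ is a cover of $G'$.*

(a) *If $G'$ has a strong model, so does $G$.*

(b) *If $G'$ has a model and $|N|=3$, then $G$ has a model.*

*Proof.* Let $A'$ be the model of $G'$ and $\phi:A'\to\Lambda(N)$ a comparison map. Put $A=A'\langle t\rangle\sqcap\Lambda(N)$. Let $f$ run through a labelled homogeneous basis of $A'$, with label $W_f$. Then $A$ has the following labelled basis.

| element | label |
|---|---|
| $(f,\phi f)$ | $W_f$ |
| $(tf,0)$, for $f\ne1$ | $W_f\cup y$ |
| $\prod_{v\in X}(t,v)$, for $\emptyset\ne X\subseteq N$ | $X\cup y$ |

If $y\notin W$, then $A(W)$ is the graph of $\phi$ on $A'(W)$. If $W=W'\sqcup y$, then
$$A(W)=A'(W')\langle t\rangle\sqcap\Lambda(N\cap W').$$
Since $\deg f<|W_f|$ for $f\ne1$, the $T(W)$-component of an element of this last algebra is determined by its $tT'(W')$-component and its coefficient of $[W']$. Both vanish on boundaries. So (M2) and (M3) hold.

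Each $A(W)$ containing an edge is acyclic. Thus, for any $\phi$, the table gives the multigraded Betti numbers of $G$. In particular,
$$\dim A=2\dim A'+2^{|N|}-2.\tag{1}$$

(a) Choose $\phi$ multiplicative. Then (M1) holds. A cover of $G$ contains $y$ or contains $N$. In the first case, project to $A'\langle t\rangle$, apply a multiplicative comparison map of $A'$, and send $t$ to $y$. In the second case, project to $\Lambda(N)$.

(b) Define an alternating form $c$ on $A'_1$ by
$$\phi(aa')-\phi(a)\phi(a')=c(a,a')\,\partial[N].$$
Extend it to $A_1$ through the first coordinate, with $c(t,-)=0$. Put $\nu=(0,[N])$. Add to the product of $A$ the correction
$$\gamma(u,v)=c(u,v)\,\partial\nu\quad(u,v\in A_1),\qquad \gamma(u,v)=\gamma(v,u)=-c(u,\partial v)\,\nu\quad(u\in A_1,\ v\in A_2),$$
with $\gamma=0$ in all other degrees. The Leibniz rule follows from $\partial^2=0$ and the skew-symmetry of $c$.

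Associators lie in the ideal spanned by $\nu$ and $\partial\nu$, so only three arguments of degree one matter. Their associator is a cycle in $k\nu$, hence zero.

The graph of $\phi$ is now a subalgebra. In degree 2 this is the definition of $c$. In higher degrees it holds because $\partial$ is injective on $\Lambda(N)_{\geq3}$. If $y\in W$, then either $\nu\in A(W)$ or $c$ vanishes on $A(W)_1$. So (M1) holds. ∎

**Proposition 3.2.** *Operation 3 preserves the existence of a strong model. Hence every graph in $\mathcal C$ is dg.*

*Proof.* Let the new vertices $x,x'$ have neighbourhoods $N\cup P$ and $N\cup P'$, with $N,P,P'$ disjoint. Choose a multiplicative comparison map $\phi:A'\to\Lambda(N)$, and put
$$\widetilde A=A'\langle t,t'\rangle\sqcap\Lambda(N\cup P\cup P')\sqcap\Lambda(N)\langle s\rangle.$$
Let $A_1\subseteq\widetilde A_1$ consist of those $(a,b,c)$ in which the coefficient of $s$ in $c$ equals the coefficient of $t$ in $a$ plus the sum of the $P'$-coefficients of $b$. Put $A_2=\partial^{-1}(A_1)$, and $A_i=\widetilde A_i$ otherwise. By the Leibniz rule, $A$ is a DG subalgebra.

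The models of $G-x'$ and $G-x$ from Proposition 3.1 embed in $A$ by
$$(a,b)\mapsto(a,b,\phi a)\qquad\text{and}\qquad(a,b)\mapsto(a,b,\bar b).$$
The first uses the variable $t$, with $\phi t=s$. The second uses $t'$, and the bar sends each element of $P'$ to $s$. The two embeddings agree on $A'$. To their bases add:

- (i) $(tt'f,0,0)$ for $f\ne1$, with label $W_f\cup\{x,x'\}$;
- (ii) $(*,[X],0)$ for $X$ meeting both $P$ and $P'$, with label $X\cup\{x,x'\}$;
- (iii) $(*,0,s[X])$ for $\emptyset\ne X\subseteq N$, with label $X\cup\{x,x'\}$.

Here $*$ is $tt'$ if the element has degree 2, and 0 otherwise.

To see that this gives a basis, reduce an element of positive degree in four steps.

1. Use the elements involving $f,tf,t'f,tt'f$ with $f\neq1$ to bring the first coordinate into $\Lambda(t,t')$.
2. Use $[X]_{x'}$ with $X\subseteq N$ to make the third coordinate divisible by $s$.
3. Use the $[X]_x$, the remaining $[X]_{x'}$, and (ii) to clear the second coordinate.
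4. Use (iii) to bring the third coordinate into $ks$.

All coefficients are forced, and no step disturbs the earlier ones. The remainder is zero by the definitions of $A_1$ and $A_2$.

For $W=W'\sqcup\{x,x'\}$, the same reduction shows that $A(W)$ is the algebra constructed in the same way from $G[W]$. This gives (M1), and (M2) is clear. The $T(W)$-component of an element of $A(W)$ is determined by its $tt'T'(W')$-component, the coefficient of $[W']$ in the second coordinate, and that of $s[W']$ in the third. These vanish on boundaries, giving (M3).

For a cover containing both $x$ and $x'$, use the first projection as before. Any other cover contains $N$. For it, use the second projection, and send the elements of $P$ and $P'$ outside the cover to $x$ and $x'$, respectively. So $A$ is strong. ∎

The next result is a multigraded instance of the theorems on Gorenstein ideals of codimension 3 and 4 [BE, KM].

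**Proposition 3.3.** *The prism and all $E_r$ are dg.*

*Proof.* By Proposition 3.1(b), it suffices to treat $H=C_n$ with $n=5,6$. Then $S/I(G)$ is Gorenstein of codimension $c=n-2$.

Write $F$ as a direct summand of the Taylor DG algebra $\mathbb T$, and let $\omega:\mathbb T_c\to F_c\cong S$ be the projection. Since $\omega\partial=0$, the radical $\mathfrak r$ of the pairing $\omega(ab)$ is a multigraded DG ideal.

On $F$ the pairing is perfect, because $\operatorname{Tor}^S(S/I(G),k)$ is a Poincaré duality algebra [AG]. Thus $\mathbb T=F\oplus F^\perp$ and $\mathfrak r\subseteq F^\perp$.

Both $F$ and $\mathbb T/\mathfrak r$ are exact and self-dual over the fraction field, and they have the same rank $e$ in degree one. So both have ranks $(1,e,e,1)$ if $c=3$, and $(1,e,2e-2,e,1)$ if $c=4$. As $\mathbb T/\mathfrak r$ is torsion-free, $\mathfrak r=F^\perp$. Hence $F\cong\mathbb T/\mathfrak r$. ∎

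## 4. Massey products and graph structure

The first obstruction uses no grading. The method is Avramov's [A], and these Massey products are those studied in [DS, GL].

**Lemma 4.1.** *Let $X_1,\dots,X_6$ be disjoint nonempty $H$-connected sets. Call $ij$ linked if an $H$-edge joins $X_i$ to $X_j$. Suppose that no pair $i,i+1$ is linked, that $14,24,25,35,36$ are linked, and that either*

(a) *$13$ and $46$ are linked, or*

(b) *$15$, $16$ and $26$ are linked.*

*Then $F$ has no DG algebra structure, multigraded or not.*

*Proof.* Otherwise the Koszul complex $K=S/I(G)\otimes\bigwedge(\xi_v:v\in V)$ is quasi-isomorphic as a DG algebra to $F\otimes k$. The latter has zero differential, so every triple Massey product in $K$ contains zero.

Put $\xi_i=\prod_{v\in X_i}\xi_v$ and $d_i=\partial\xi_i$. Then $d_id_j=0$ for unlinked $ij$. The cycles $a=\xi_1d_2$, $b=d_3\xi_4$ and $c=d_5\xi_6$ satisfy $ab=0$ and $bc=\partial(\xi_3\xi_4c)$. So $\langle a,b,c\rangle$ contains the class of $\pm\xi_1d_2\xi_3\xi_4d_5\xi_6$.

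In multidegree $W=\bigcup X_i$, the complex $K$ is the reduced cochain complex of $\Delta_W$. Our representative is, up to sign, the indicator of the $H$-edges from $X_2$ to $X_5$. The indeterminacy in this multidegree is
$$\widetilde H^0(\Delta_{X_1\cup\dots\cup X_4})\,c+a\,\widetilde H^0(\Delta_{X_3\cup\dots\cup X_6}).$$
The first group is zero if $13$ is linked, and is otherwise spanned by $\xi_1\xi_2d_3\xi_4$. The second is zero if $46$ is linked, and is otherwise spanned by $\xi_3d_4\xi_5\xi_6$.

So the indeterminacy is zero in case (a). In general it is represented by cochains supported on $X_3$–$X_5$ and $X_2$–$X_4$ edges. Evaluate on an $H$-cycle running through $X_2,X_5,X_3,X_1,X_4$ in case (a), or through $X_2,X_5,X_1,X_6$ in case (b). The representative gives $\pm1$ and the indeterminacy gives 0. ∎

Call a graph *forbidden* if it is $C_6$, or the path $1\,2\,3\,4\,5\,6$ together with a subset of the chords $\{13,46\}$.

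**Lemma 4.2.** *Suppose $F$ has a DG algebra structure.*

(a) *$G$ has no forbidden induced subgraph.*

(b) *If $C$ is an antihole and $Y$ is an $H$-connected set disjoint from $C$, then the $H$-neighbours of $Y$ in $C$ form an $H$-clique or all of $C$.*

*Proof.* Part (a) is Lemma 4.1 with singletons.

If (b) fails, choose a maximal arc of $H[C]$ containing no $H$-neighbour of $Y$. Its two flanking vertices separate it from a second nonempty arc. Contract $H$-edges inside the two arcs until five vertices remain. The $H$-neighbourhood of $Y$ is still proper and not a clique.

Number the five contracted sets $X_1,\dots,X_5$ along the complementary 5-cycle, so that $X_6=Y$ is linked to $X_3$ and $X_4$ but not to $X_5$. Lemma 4.1(a) applies. ∎

A vertex or pair is *removable* if $G$ arises by adding it through operation 2 or 3. A **large end** is a triple $(U,C,D)$ such that:

- $G[U]$ has at least two nontrivial components;
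- $C$ is nonempty, $H$-connected and disjoint from $U$;
- $D$ is the set of vertices of $U$ adjacent to all of $C$;
- $D$ is a cover of $G[U]$, but no two vertices of $D$ form a cover.

In particular $|D|\ge3$.

**Proposition 4.3.** *Let $G$ be connected with at least two vertices. Suppose it has no antihole, no forbidden induced subgraph, and no removable vertex or pair. Then there are large ends $(U_i,C_i,D_i)$, $i=1,2$, with $D_1\subseteq C_2$ and $D_2\subseteq C_1$.*

*Proof.* **Step 1: $H$ has a clique cutset, possibly empty.** This step does not use the hypothesis on removable sets.

If $H$ has no induced 4-cycle, it is chordal and not complete, and the claim is Dirac's theorem. Otherwise choose $U$ maximal such that $G[U]$ has at least two nontrivial components. Then $U\ne V$, and every $y\notin U$ has a neighbour in each nontrivial component.

The neighbours of such a $y$ cover $G[U]$. If not, some component contains an edge $12$ with neither end adjacent to $y$, and a common neighbour $3$ of $2$ and $y$. Put $4=y$, and choose an edge $56$ in another component with $5$ adjacent to $y$. These six vertices induce a forbidden graph.

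Let $Y$ be a component of $H-U$. We claim that its $H$-neighbourhood is an $H$-clique; it is then the required cutset. Otherwise there are an edge $ac$ of $G[U]$ and an induced $H$-path $a,y_1,\dots,y_l,c$ with interior in $Y$. By the preceding paragraph, $l\ge2$.

Take an edge $bb'$ in another component of $G[U]$. Each $y_i$ is $H$-adjacent to at most one of $b,b'$. As there is no antihole, each of $b,b'$ is $H$-adjacent to one of any two consecutive $y_i$. So these adjacencies alternate, say starting with $y_1b$. If $l=2$, the six vertices induce $C_6$ in $G$. If $l\ge3$, then $a,b,y_3,y_2,b'$ is an antihole. Both are excluded.

**Step 2: finding the ends.** Call $(D,C)$ *opposite* if, for some $H$-clique $\sigma$, they are distinct components of $H-\sigma$ and both have $H$-neighbourhood $\sigma$. Any two components left by an inclusion-minimal clique cutset are opposite.

Choose an opposite pair $(Y_1,Y_2)$ with $|Y_1\cup Y_2|$ least. Among opposite pairs $(D_1,C_1)$ with $D_1\subseteq Y_1$ and $Y_2\subseteq C_1$, choose one with $D_1$ minimal. Let $\sigma$ be its clique, and put $U_1=D_1\cup\sigma$.

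Suppose $H[U_1]$ has a clique cutset, and take a minimal one $\tau$. If $\sigma\subseteq\tau$, two components of $H[U_1]-\tau$ form an opposite pair inside $Y_1$. This contradicts the choice of $(Y_1,Y_2)$. Otherwise $\sigma\setminus\tau$ lies in one component. Another component $D'\subsetneq D_1$ is then opposite to the component of $H-\tau$ containing $C_1$. This contradicts the choice of $D_1$.

So $H[U_1]$ has no clique cutset. If $G[U_1]$ had exactly one nontrivial component, Step 1 for that component would give such a cutset after adding the isolated vertices. If it had none, any vertex of $D_1$ would be removable. So it has at least two.

The set $D_1$ covers $G[U_1]$, and it is exactly the set of vertices of $U_1$ adjacent to all of $C_1$. Two vertices of $D_1$ covering $G[U_1]$ would lie in different components and be adjacent to all of $V\setminus U_1$. They would form a removable pair.

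Thus $(U_1,C_1,D_1)$ is a large end. Interchanging $Y_1$ and $Y_2$ gives the other. ∎

## 5. Two large ends are impossible

In this section $A$ is a model of $G$.

**Lemma 5.1.** *Suppose $G[U]$ has at least two nontrivial components, $y\notin U$, and the set $N$ of neighbours of $y$ in $U$ covers $G[U]$. Then every edge of $G[U]$ projects at $(y,N)$.*

*Proof.* Let $m$ lie in the component $L$. By Lemma 2.2, it projects to some $\pi(m)$ at $(y,(N\setminus L)\cup(m\cap N))$. Put $w_m=e_m-\pi(m)_y$.

Take $a\in m\cap N$ and $d\in(N\cap L)\setminus m$. It suffices to show that $z=w_me_{ay}e_{dy}\in T(m\cup\{d,y\})$ is zero. Let $m'$ be an edge in another component. Then $w_{m'}$ kills $e_{ay}e_{dy}$, and $w_m$ kills $\pi(m')_y-e_{ay}$. Hence
$$e_{m'}z=\pi(m')_yz=e_{ay}z=0.$$
By (F4), $z=0$. ∎

**Lemma 5.2.** *For a large end $(U,C,D)$ there are a three-element set $X\subseteq D$, an edge $m$, and $\pi\in\operatorname{Aff}(X)$ such that*
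$$u_yu_{y'}=0,\qquad(e_m-\pi_y)u_y=0\qquad\text{for all }u\in\operatorname{Vec}(X),\ y,y'\in C.$$

*Proof.* For $y\in C$, let $N_y\supseteq D$ be its neighbourhood in $U$. Extend the projections of Lemma 5.1 to a linear map $\pi^y:A(U)_1\to\Lambda(N_y)_1$.

Fix distinct $y,y'\in C$ and a cycle $\ell\in A(U)_1$. Put $\zeta=\pi^y(\ell)_y\,\pi^{y'}(\ell)_{y'}$. Since $\ell\,\pi^{y'}(\ell)_{y'}=0$, each $u\in\operatorname{Vec}(N_y)$ satisfies
$$u_y\zeta=u_y\,\ell\,\pi^{y'}(\ell)_{y'}=0.$$
Therefore
$$z:=e_{xy}\zeta=e_m\zeta\tag{2}$$
is independent of $x\in N_y$ and of the edge $m$ of $G[U]$. Also $\partial z=\zeta$, and $e_mz=0$.

If $|N_y|\ge4$, then
$$\text{every label }W\text{ occurring in }z\text{ has }|W\cap U|\le2.\tag{3}$$
Indeed, (2) first gives $|W\cap U|\le3$, and we may then choose $x\notin W$.

*The projections agree.* Suppose $y,y'$ are $H$-adjacent and $|N_y|\ge4$. Then $U$ covers $G[U\cup\{y,y'\}]$. Let $\rho$ be a comparison map to $\Lambda(U)$. Labels and boundaries force $\rho(e_{ay}e_{by'})=a\wedge b$. By (3), $\rho(z)=0$. So
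$$\pi^y(\ell)\wedge\pi^{y'}(\ell)=\rho(\zeta)=0.$$
Take $\ell=e_m-e_{m'}$ with $m,m'$ in different components. The two proportional vectors both have coefficient sum 1 on $m$, so they are equal. Hence $\pi^y(m)=\pi^{y'}(m)$.

For $a,b\in D$ and arbitrary distinct $y,y'\in C$, put $\zeta_{ab}=(a-b)_y(a-b)_{y'}$. Expanding gives
$$u_yu_{y'}=-\sum_{\{a,b\}}u(a)u(b)\,\zeta_{ab}\qquad(u\in\operatorname{Vec}(D)).\tag{4}$$

*Case $|D|=3$.* Each $a\in D$ lies on an edge $m_a$ whose other end is in $U\setminus D$. The value $\pi^y(m_a)$ is constant along each $H$-edge $yy'$ of $C$: either the argument above applies, or $N_y=N_{y'}=D$. Some vertex of $C$ is not adjacent to the other end of $m_a$. So $\pi^y(m_a)=a$ for all $y\in C$.

For $\ell=e_{m_a}-e_{m_b}$, the element $z=e_{ay}\zeta_{ab}$ has label $\{a,b,y,y'\}$. It is killed by an edge of $G[U]$ avoiding $a$ and $b$. By (F4), $\zeta_{ab}=0$. Take $X=D$, $m=m_a$ and $\pi=a$, and use (4).

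*Case $|D|\ge4$.* Now $\pi^y$ is a single map $\pi$, necessarily with values in $\Lambda(D)_1$. Put $u=\pi(\ell)$. By (3) and (F2), every label in $z$ has the form $W=\{a,b,y,y'\}$ with $a,b\in D$.

Choose an edge $m$ of $G[U]$ avoiding $a$ and $b$. The other components of $z$ miss $a$ or $b$, and so do their products with $e_m$. Since $e_mz=0$, (F4) shows that the $W$-component is zero. Thus $z=0$ and $u_yu_{y'}=0$.

If $u(a)u(b)\ne0$, then (4) shows that no label in $\zeta_{ab}$ contains both $a$ and $b$. So
$$\zeta_{ab}\in A(\{a,y,y'\})+A(\{b,y,y'\}).$$
If $yy'$ is an edge, then $e_{yy'}\zeta_{ab}=0$ by (F2). If it is not, $\zeta_{ab}$ is a cycle in the span of $e_{ay}e_{ay'}$ and $e_{by}e_{by'}$, whose boundaries are independent. In both cases $\zeta_{ab}=0$.

The union $\Sigma\subseteq D$ of the supports of all $\pi(m)$ is a cover of $G[U]$, so $|\Sigma|\ge3$. For each $a\in\Sigma$, the functional $\ell\mapsto\pi(\ell)(a)$ is nonzero on cycles, as one sees from edges in different components. A vector space is not a union of two proper subspaces. Hence $\zeta_{ab}=0$ for all $a,b\in\Sigma$.

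Take any edge $m$ of $G[U]$ and a three-element set $X\subseteq\Sigma$ containing the support of $\pi(m)$, and use (4). ∎

**Proposition 5.3.** *A dg graph has no two large ends with $D_1\subseteq C_2$ and $D_2\subseteq C_1$.*

*Proof.* Lemma 5.2 gives three-element sets $X\subseteq D_1$ and $Y\subseteq D_2$, completely joined to each other. For $u\in\operatorname{Vec}(X)$, $v\in\operatorname{Vec}(Y)$, $x,x'\in X$ and $y,y'\in Y$, we have
$$u_yu_{y'}=0,\qquad v_xv_{x'}=0,\qquad(e_m-\pi_y)u_y=0.\tag{5}$$
Write $u\otimes v=\sum u(x)v(y)e_{xy}$, and let $J=\operatorname{Vec}(X)\otimes\operatorname{Vec}(Y)\subseteq A_1$.

First take $u=a-b$ and $v=y-y'$, so that $u\otimes v=u_y-u_{y'}=v_a-v_b$. By (5), $u_yv_a=u_yv_b=u_{y'}v_b$. Hence
$$2u_yv_a=u_yv_a+u_{y'}v_b=-(e_{ay}e_{ay'}+e_{ay'}e_{by'}+e_{by'}e_{by}+e_{by}e_{ay}).$$
The four terms are nonzero and have different labels. So $\operatorname{char}k\ne2$.

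By (5), the product $(u\otimes v)(u'\otimes v')$ is alternating in $u,u'$ and also in $v,v'$. It is therefore symmetric in its two factors. It is also skew-symmetric, so $J^2=0$.

Thus, for $j\in J$, the product $u_yj$ is independent of $y$. Multiply the last relation of (5) by $j$, and subtract the relations for $y$ and $y'$. This gives $(\pi\otimes(y-y'))u_yj=0$. Since $\pi\otimes v-v_x\in J$, we get $v_xu_yj=0$ for all $u,v$.

Moreover, $u_yu'_y(u''\otimes v)$ is alternating in three vectors of the two-dimensional space $\operatorname{Vec}(X)$. So $u_yu'_yj=0$, and likewise $v_xv'_xj=0$.

For fixed $x,y$, the span $P$ of the nine edges between $X$ and $Y$ is
$$P=ke_{xy}\oplus\operatorname{Vec}(X)_y\oplus\operatorname{Vec}(Y)_x\oplus J.$$
The relations just proved give $JP^3=0$. Therefore $\dim P^4\le\binom54=5$.

On the other hand, write $X=\{a,b,c\}$, $p_x=e_{xy}$ and $q_x=e_{xy'}$. The element
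$$p_aq_aq_bq_c-p_ap_bq_bq_c+p_ap_bp_cq_c\in P^4$$
has label $X\cup\{y,y'\}$. Its boundary is $q_aq_bq_c-p_ap_bp_c$ modulo $M(X)$, so it is nonzero. By symmetry, $P^4$ contains a nonzero element labelled by each of the six five-element subsets of $X\cup Y$. So $\dim P^4\ge6$, a contradiction. ∎

## 6. Long antiholes

**Proposition 6.1.** *The complement of $C_n$ is not dg for $n\ge7$.*

*Proof.* Let $A$ be a model, with vertices $\mathbb Z/n$ in cyclic order in $H$. For $y+2\le i\le y+n-4$, Lemma 2.2 shows that the edge $\{i,i+2\}$ projects at $(y,\{i,i+1,i+2\})$. Let $\theta_y(i)$ be the coefficient of the vertex $i$ in the projection. For each $y$ this is a sequence of $n-5\ge2$ scalars.

**Step 1: $(1-\theta_y(i))\,\theta_y(i+1)=0$.** Let $a,b,c,d$ be $i,\dots,i+3$. Let $\pi,\pi'$ be the projections of $ac$ and $bd$. Put $w=e_{ac}-\pi_y$, $w'=e_{bd}-\pi'_y$ and $g=e_{ay}e_{dy}$.

By (F1) and (F2), $e_{ac}e_{bd}=e_{ac}e_{ad}+e_{ad}e_{bd}$ and $e_{ad}g=0$. So $e_{ac}e_{bd}g=0$. Both $w$ and $w'$ kill every triple product of $e_{ay},e_{by},e_{cy},e_{dy}$. Also $ww'g=0$, because $g=e_{ay}((d-b)+(b-a))_y$. Hence $\pi_y\pi'_yg=0$, which is the claim.

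So in each sequence, a nonzero term is preceded only by 1's. In particular, the first term is 1 or the last is 0. Reflecting the cycle interchanges these alternatives. We may therefore assume $\theta_2(4)=1$.

We now work in $A(\{1,\dots,6\})$, which vanishes in degree 5. For edges $e,p_1,\dots,p_4$ there, $p_1p_2p_3p_4=e\,\partial(p_1p_2p_3p_4)$. Thus *a product of four edges equals the sum of the four products obtained by replacing one factor by $e$.* Call this *exchange with $e$*.

Let $\Omega$ be the projection onto $T(\{1,3,4,5,6\})$. It kills every product that misses one of these five vertices. Put $s=e_{13}e_{14}e_{15}e_{16}$, so $\Omega(s)=s\neq0$.

**Step 2: all $\theta_y(i)$ equal 1.** Since $\theta_2(4)=1$, we have $e_{46}e_{25}=e_{46}e_{24}+e_{24}e_{25}$. Put $z=e_{13}e_{15}e_{25}$. Four edges inside $\{1,\dots,5\}$ have product zero, so
$$e_{46}z=e_{13}e_{15}e_{46}e_{24}.$$
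Substituting $e_{13}e_{24}=e_{13}e_{14}+e_{14}e_{24}$ gives one term missing 2 and one missing 3. By (F4), $z=0$. That is, $\theta_5(1)=1$.

Successive exchanges with $e_{14},e_{15},e_{16}$ give $\Omega(e_{13}e_{24}e_{25}e_{26})=s$. Consequently
$$s=\Omega(e_{13}e_{46}e_{25}e_{26})=\Omega(e_{13}e_{46}e_{25}e_{16})=\Omega(e_{13}e_{46}e_{15}e_{16})=\theta_1(4)\,s.$$
The first equality uses $\theta_2(4)=1$. The second is exchange with $e_{16}$. The third is exchange with $e_{15}$, together with $z=0$.

Thus $\theta_1(4)=1$, and so $\theta_1(3)=1$. We have shown that if the sequence of $y$ starts with 1, then that of $y-1$ starts with 1 and that of $y+3$ ends with 1. Going round the cycle and using Step 1 proves the claim.

So for consecutive $a,b,c$ adjacent to $y$,
$$e_{ac}-e_{ay}\ \text{ kills the product of any two of }e_{ay},e_{by},e_{cy}.\tag{6}$$

**Step 3: $e_{15}e_{25}e_{24}=0$.** Consider the map $z\mapsto\Omega(ze_{36})$ on the one-dimensional space $T(\{1,2,4,5\})_3$. By (6),
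$$e_{24}e_{36}=e_{24}e_{26}+e_{26}e_{36}.$$
So the map kills $e_{15}e_{25}e_{24}$, and it suffices to show that the map is nonzero.

By the same identity and exchange with $e_{16}$, it sends $e_{15}e_{14}e_{24}$ to $\pm e_{36}e_{14}e_{15}e_{16}$. Now use (6), the identity $e_{35}e_{46}=e_{35}e_{36}+e_{36}e_{46}$, and the vanishing of $e_{35}e_{36}e_{15}e_{16}$ from (F2). They give
$$e_{36}e_{14}e_{15}e_{16}=e_{36}e_{46}e_{15}e_{16}=e_{35}e_{46}e_{15}e_{16}=e_{35}e_{14}e_{15}e_{16}=s\ne0.$$
This proves the claim. By rotation, also $e_{26}e_{36}e_{35}=0$.

**Step 4.** *Let $y,y'$ be $H$-adjacent, and let consecutive $a,b,c$ be adjacent to both. If $e_{by'}e_{by}e_{ay}=0$, then $z:=e_{by'}e_{by}e_{cy}=0$.*

Put $W=\{b,c,y,y'\}$. By (6), $e_{ac}z=e_{ay}z=0$, so $z=e_{ac}\partial z$. The components of $\partial z$ that miss $b$, $y$ or $y'$ contribute elements of $M(W)$. The remaining component is a multiple of $e_{by}e_{by'}$. By (6),
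$$e_{ac}e_{by}e_{by'}=e_{ay}e_{by}e_{by'}-e_{ay}(e_{ac}e_{ay'}+e_{ay'}e_{by'}),$$
and each term misses $b$ or $c$. So $z\in T(W)\cap M(W)=0$.

**Conclusion.** Start from Step 3. Apply Step 4 with $(y,y';a,b,c)=(2,1;4,5,6)$ to get $e_{15}e_{25}e_{26}=0$. Apply it again with $(5,6;1,2,3)$ to get $e_{26}e_{25}e_{35}=0$. Together with $e_{26}e_{36}e_{35}=0$, this gives
$$e_{26}e_{25}+e_{25}e_{35}=e_{26}e_{35}=e_{26}e_{36}+e_{36}e_{35}.$$
The four outer terms are nonzero and have distinct labels, a contradiction. ∎

## 7. Short antiholes

Let $A$ be a model of $G$, and let $C$ be an antihole of length $n\in\{5,6\}$. By [AG], $A'=A(C)$ is a Poincaré duality algebra. Let $\tau$ span its top degree $n-2$.

**Lemma 7.1.** *Suppose $y\notin C$ has a nonempty neighbourhood $N$ in $C$. Then $n=5$, and $N$ is a three-element cover of $G[C]$. Moreover, $\tau\operatorname{Vec}(N)_y=0$, and all edges of $G[C]$ project at $(y,N)$. For the resulting linear map $\pi$ there are cycles $b_1,b_2\in A'_1$ with*
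$$b_1b_2=0,\qquad\pi(b_1)\wedge\pi(b_2)\ne0.\tag{7}$$

*Proof.* We may assume $V=C\cup y$. By Lemma 4.2(b), $C\setminus N$ is an $H$-clique. So $N$ is an $H$-connected cover of $G[C]$, with $|N|\ge n-2$.

By (F2) and the table in Proposition 3.1, we have $T(V)_{n-1}\ne0$, and every label occurring in degree $n-3$ has $n-2$ elements. Let $\Omega$ be the projection onto $T(V)_{n-1}$. By (M3), $\Omega\partial=0$.

Let $x,x'\in N$ be $H$-adjacent. If $g$ of degree $n-3$ has label $W$ and $\Omega(e_{xy}e_{x'y}g)\ne0$, then $W=C\setminus\{x,x'\}$. But this set is $H$-connected, so $T(W)_{n-3}=0$. Thus $\Omega$ kills all multiples of $e_{xy}e_{x'y}$. By the Leibniz rule it kills all multiples of $e_{x'y}-e_{xy}$.

So $\Omega$ kills the ideal $\mathfrak a$ generated by $\operatorname{Vec}(N)_y$. The map $A'\langle t\rangle\to A/\mathfrak a$ with $t\mapsto e_{xy}$ is onto by (F5), so it is nonzero in degree $n-1$. By Poincaré duality it is injective.

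By (1), $\dim\mathfrak a=2^{|N|}-2$. This is already the dimension of the ideal generated by $\operatorname{Vec}(N)$ in $\Lambda(N)$. Hence $\mathfrak a\subseteq\Lambda(N)_y$, and Lemma 2.2 shows that all edges of $G[C]$ project.

Suppose no pair satisfies (7). By (F1), any three edges with product zero then have linearly dependent projections. Number $C$ cyclically in $H$. For consecutive $a,b,c,d$, apply this to $ac,ad,bd$. It gives $\pi(ac)=a$ or $\pi(bd)=d$.

Going round the cycle, either every $\{i,i+2\}$ projects to $i$, or every one projects to $i+2$. For $n=5$, the edges $13,14,24$ then project to distinct vertices. For $n=6$, the edges $13,35,15$ do. In both cases the product of the three edges is zero, a contradiction. So (7) holds.

For $u\in\operatorname{Vec}(N)$ we now have $0=b_1b_2u_y=(\pi(b_1)\wedge\pi(b_2)\wedge u)_y$. Hence $|N|=3$ and $n=5$. Finally, $\tau\operatorname{Vec}(N)_y\subseteq\mathfrak a_4=0$. ∎

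**Lemma 7.2.** *Such a vertex $y$ has no neighbour outside $C$.*

*Proof.* Suppose $y'$ is one. Its neighbourhood $N'$ in $C$ is empty or is as in Lemma 7.1, with projection map $\pi'$. If $N'$ is empty, omit the terms involving $\psi'$ and $\pi'$ below.

Put $e=e_{yy'}$, and work in the DG $A'$-module
$$\bar A=A(C\cup\{y,y'\})\big/\big(A(C\cup y)+A(C\cup y')\big).$$
By (F2), $\bar A_2$ has as a basis the elements $e\,e_{xy}$ for $x\in N$ and $e\,e_{xy'}$ for $x\in N'$. No four-element label occurs, because $N$ covers $G[C]$. So for each edge $m$ of $G[C]$,
$$e\,e_m=e\,\psi(m)_y+e\,\psi'(m)_{y'},\tag{8}$$
with $\psi(m)$ and $\psi'(m)$ supported on $m$. Applying $\partial$ shows that their coefficient sums are $\sigma_m$ and $1-\sigma_m$ for some scalar $\sigma_m$.

We claim that $\sigma_m$ is independent of $m$. This is clear if $N'=\emptyset$. Otherwise choose $x\in N\cap N'$. Multiplying (8) by $\tau$ gives
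$$\tau e\big(\sigma_me_{xy}+(1-\sigma_m)e_{xy'}\big)=0.$$
Two different values of $\sigma_m$ would give $\tau e\,e_{xy}=\tau e\,e_{xy'}=0$. The triangle $xyy'$ would then give $\tau e_{xy}e_{xy'}=0$ in $\bar A$.

Let $a,b$ be the neighbours of $x$ in $G[C]\cong C_5$, and let $m$ be the edge on the other two vertices. Then $e_me_{xa}e_{xb}\in k\tau$. By (F3) and (F4), $e_me_{xa}e_{xb}e_{xy}e_{xy'}\ne0$ in $\bar A$. This proves the claim.

So the linear extensions of $\psi$ and $\psi'$ send cycles into $\operatorname{Vec}(N)$ and $\operatorname{Vec}(N')$. For cycles $b,c\in A'_1$, equation (8) gives
$$e\,bc=e\,(\psi(b)\wedge\pi(c))_y+e\,(\psi'(b)\wedge\pi'(c))_{y'}.$$

Suppose $e\,\eta_y+e\,\eta'_{y'}=0$ in $\bar A$, with $\eta,\eta'$ of degree 2. All its labels contain $y$ and $y'$, so it vanishes in $A$. The part of its boundary with labels avoiding $y'$ is $\eta_y$. Hence $\eta=0$, and likewise $\eta'=0$.

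It follows that $\psi(b)\wedge\pi(c)$ is skew-symmetric in $b,c$ and vanishes when $bc=0$. For the pair in (7), $\psi(b_i)\wedge\pi(b_j)=0$ for all $i,j$. So $\psi(b_1)=\psi(b_2)=0$. Skew-symmetry then gives $\psi(b)\wedge\pi(b_j)=0$ for every cycle $b$, so $\psi(b)=0$.

Thus $\psi(m)$ is independent of $m$. It is supported on $m$, and $G[C]$ has disjoint edges, so it is zero. The same holds for $\psi'(m)$. But their coefficient sums add to 1, a contradiction. ∎

## 8. Proofs of the main results

**Proof of the Theorem.** Sufficiency follows from Propositions 3.2 and 3.3 and tensor products. For necessity, we may assume that $G$ is connected and dg.

Suppose $G$ has no antihole. By Lemma 4.2(a) and Propositions 4.3 and 5.3, it is a single vertex or has a removable vertex or pair. What remains after removal is dg and has no antihole. By induction its components lie in $\mathcal C$, and so $G\in\mathcal C$.

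Suppose $G$ has an antihole $C$. By Proposition 6.1, its length is 5 or 6. If it is 6, Lemma 7.1 and connectedness show that $G$ is the prism.

If the length is 5, Lemmas 7.1 and 7.2 and connectedness show that the vertices outside $C$ are pairwise nonadjacent, and that each is joined to a three-element cover of $G[C]$. Equivalently, each is $H$-adjacent to exactly the two ends of one $H$-edge of $C$. If two of them used different $H$-edges, they would form an $H$-connected set with three or four $H$-neighbours in $C$. This contradicts Lemma 4.2(b). So $G=E_r$. ∎

**Proof of the Corollary.**

(a) The list does not involve $k$. The class $\mathcal C$ is closed under induced subgraphs, by induction on its construction. So membership can be tested greedily, by passing to components and deleting any removable vertex or pair. The prism and the graphs $E_r$ are recognized directly.

(b) The polarization of $I$ is an edge ideal $I(G)$ with a linear resolution, so $H$ is chordal [F]. A simplicial vertex of $H$ is removable in $G$. By induction, $G\in\mathcal C$. Depolarization is reduction modulo a regular sequence of linear forms, which preserves both the minimal resolution and its product.

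(c) If $F$ has any DG algebra structure, Lemma 4.2(a) excludes forbidden induced subgraphs. A chordal graph has no antihole. It also has no pair of large ends as in Proposition 4.3, since two nonadjacent vertices from each $D_i$ would induce a 4-cycle. These three properties pass to induced subgraphs, so Proposition 4.3 and induction give $G\in\mathcal C$. The converse is Proposition 3.2. ∎

## References

[A] L. L. Avramov, *Obstructions to the existence of multiplicative structures on minimal free resolutions*, Amer. J. Math. 103 (1981), 1–31.

[AG] L. L. Avramov and E. S. Golod, *The homology algebra of the Koszul complex of a local Gorenstein ring*, Math. Notes 9 (1971), 30–32.

[BCM] R. Buchanan, T. Chau and J. Mermin, *DG-resolutions via discrete Morse theory*, arXiv:2612.00634.

[BDSW] D. Bronshvayg, R. Diethorn, M. Stinson-Maas and R. Wang, *A DG algebra structure for the edge ideal of any split graph*, arXiv:2610.40540.

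[BE] D. A. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977), 447–485.

[DS] G. Denham and A. I. Suciu, *Moment-angle complexes, monomial ideals, and Massey products*, arXiv:math/0512497.

[F] R. Fröberg, *On Stanley–Reisner rings*, Banach Center Publ. 26, Part 2 (1990), 57–70.

[GL] J. Grbić and A. Linton, *Lowest-degree triple Massey products in moment-angle complexes*, arXiv:1908.02222; and *Non-trivial higher Massey products in moment-angle complexes*, arXiv:1911.07083.

[GMMP] H. Geller, D. Martin, M. Mastroeni and H. Potts-Rubin, *DG algebra structures on mapping cones with an application to edge ideals*, arXiv:2609.34020.

[GMP] H. Geller, D. Martin and H. Potts-Rubin, *DG-sensitive pruning & a complete classification of DG trees and cycles*, arXiv:2502.00591.

[K] L. Katthän, *The structure of DGA resolutions of monomial ideals*, J. Pure Appl. Algebra 223 (2019); arXiv:1610.06526.

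[KM] A. R. Kustin and M. Miller, *Algebra structures on minimal resolutions of Gorenstein rings of embedding codimension four*, Math. Z. 173 (1980), 171–184.

[S] E. Sköldberg, *The minimal resolution of a cointerval edge ideal is multiplicative*, arXiv:1609.07356.
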